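\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\demof}[1]{\medskip\noindent{\bf Proof of #1: }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp John-Nirenberg inequalities for abstract oscillations and an application to elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

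\begin{document}
\maketitle

\begin{abstract}
We study BMO spaces built on oscillations $f-A_rf$, where the operators $A_r$ only satisfy $L^{q_0}-L^{q_1}$ off-diagonal estimates. Under an extra assumption linking different scales, Bernicot and Zhao proved a John-Nirenberg inequality in weak $L^{q_1}$. We show that the same assumptions give an inequality in $L^{q_1+\eps}$, with a gain $\eps$ of optimal order. For exponents up to $q_1$, we replace the extra assumption by a necessary and sufficient condition. It can be dropped for every semigroup, and it can be dropped for commuting families exactly when $q_0=1$ or $q_1=\infty$. As an application, we find the exact upper range of the John-Nirenberg inequality for a complex divergence form operator, and we prove that the interval of $L^p$-boundedness of its semigroup is open.
\end{abstract}

\mb {\bf Key-words:} BMO spaces; John-Nirenberg inequalities; off-diagonal estimates; semigroups.

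\mb {\bf MSC:} 42B35; 46E30; 47D06.

\tableofcontents

\section{Introduction}

The theorem of F.~John and L.~Nirenberg \cite{JN} says that a uniform $L^1$ bound on the oscillations of a function improves by itself to exponential integrability. In particular, the space BMO does not depend on the exponent used to measure the oscillations.

\mb In the analysis of a differential operator, the mean value on a ball of radius $r$ is often replaced by an operator $A_r$ adapted to the problem. X.~T.~Duong and L.~Yan \cite{DY} proved the exponential inequality for semigroups with pointwise kernel bounds. Such bounds may fail for $L=-\mathrm{div}({\bf A}\nabla)$ with complex coefficients. For these operators, S.~Hofmann and S.~Mayboroda \cite{HM} used the oscillations $(I-e^{-r^2L})^Mf$ with $M>n/4$. They showed that the exponent is irrelevant inside the interval $(p_-(L),p_+(L))$ where the semigroup is bounded.

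\mb F.~Bernicot and J.~Zhao \cite{BZ} gave an abstract version of these results, based on two assumptions. The first one is an $L^{q_0}-L^{q_1}$ off-diagonal estimate for $A_r$. The second one links the scales: it bounds $(I-A_s)A_rf$ on every ball of radius $s\leq r$. For $q_1<\infty$, their main theorem says that the oscillations of a function of $BMO_{q_0}$ lie in weak $L^{q_1}$. Hence $BMO_q=BMO_{q_0}$ for $q<q_1$.

Bernicot and J.~M.~Martell \cite{BM} then treated general Poincar\'e type inequalities. For BMO they also obtain the range $q<q_1$. They assume either $(I-A_s)A_r=0$ locally, or commutation together with an off-diagonal estimate for $(I-A_s)A_r$ at the lower scale. They observe that this last estimate is automatic if $q_1=\infty$. Local operators with $q_1=\infty$ are studied in \cite{BKM}. The sparse domination principle of A.~Lerner, E.~Lorist and S.~Ombrosi \cite{LLO} gives another approach, and their bilinear form bound is close to our argument at the exponent $q_1$. As far as we know, no earlier result goes past $q_1$, or works for $q_1<\infty$ with nothing but commutation between the scales.

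\mb We address these two points.
\begin{itemize}
\item The assumptions of \cite{BZ} imply $BMO_{q_0}=BMO_{q_1+\eps}$, although nothing is assumed about $A_r$ beyond $L^{q_1}$. The order of $\eps$ is optimal (Theorem \ref{thm:beyond}).
\item For $q\leq q_1$, we give a necessary and sufficient condition for the John-Nirenberg inequality in $L^q$ (Theorem \ref{thm:crit}).
\item For semigroups, the off-diagonal estimate alone gives $BMO_{q_0}=BMO_{q_1}$. The same holds for all commuting families if $q_0=1$. If $1<q_0<q_1<\infty$, a commuting family may have no self-improvement at all (Theorem \ref{thm:free}).
\item For $L$ as above, $M\geq1$ and $2<q<\infty$, the John-Nirenberg inequality holds in $L^q$ if and only if $q<p_+(L)$. Moreover the set of $q\in(1,\infty)$ for which $e^{-tL}$ is uniformly bounded on $L^q$ is open (Theorem \ref{thm:ell}).
\end{itemize}
As in the main theorem of \cite{BZ}, our operators depend only on the radius of the ball.

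\mb The paper is organized as follows. Section \ref{sec:def} contains the framework, the statements and the proofs of the positive results. Section \ref{sec:check} contains the examples showing that they are optimal. Section \ref{sec:appli} deals with divergence form operators.

\section{John-Nirenberg inequalities in the abstract framework} \label{sec:def}

\subsection{BMO spaces}

Let $(X,d)$ be a metric space and let $Q(x,r)$ be the open ball with center $x$ and radius $r$. A ball $Q$ comes with a center and a radius $r_Q$, and $tQ$ is the concentric ball of radius $tr_Q$. Let $\mu$ be a Borel measure, finite and positive on balls, such that
$$ \mu(tQ)\leq D\,t^\delta\mu(Q) \qquad (t\geq1). $$
We use the Vitali covering lemma, the maximal theorem and Lebesgue's differentiation theorem in this setting \cite{H}. For $p\geq1$, with the usual change if $p=\infty$, we write
$$ \|h\|_{p,Q}:=\left(\frac1{\mu(Q)}\int_Q|h|^p\,d\mu\right)^{1/p},\quad \|h\|_{p,[r]}:=\sup_{r_Q=r}\|h\|_{p,Q},\quad \M_ph(x):=\sup_{Q\ni x}\|h\|_{p,Q}. $$
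Let $E\subset Q$ be measurable and $s\leq r_Q$. If $(x_k)$ is a maximal $s$-separated subset of $E$, then the balls $Q(x_k,s)$ cover $E$ and $\sum_k\mu(Q(x_k,s))\lesssim\mu(Q)$. Hence
\begin{equation}\label{eq:cover}
\|\1_Eh\|_{p,Q}\lesssim\sup_{x\in E}\|h\|_{p,Q(x,s)}.
\end{equation}
From this and doubling we get, for $s\leq r$,
\begin{equation}\label{eq:scales}
\|h\|_{p,[r]}\lesssim\|h\|_{p,[s]}\lesssim(r/s)^{\delta/p}\|h\|_{p,[r]}.
\end{equation}
The constants in (\ref{eq:cover}) and (\ref{eq:scales}) depend only on $D$ and $\delta$.

\mb Fix $1\leq q_0<q_1\leq\infty$. Let $\F$ be a vector space of functions which are in $L^{q_0}$ on every ball, and assume that $\F$ contains the $L^{q_0}$ functions with bounded support. Let $(A_r)_{r>0}$ be linear maps from $\F$ to $\F$. We put $B_r:=I-A_r$, and we write $A_Q,B_Q$ for $A_{r_Q},B_{r_Q}$. In \cite{BZ}, $\F=L^{q_0}$ and these operators are called $A_Q^*,B_Q^*$.

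\begin{df} For $f\in\F$ and $1\leq q<\infty$, we set
$$ \|f\|_{BMO_q}:=\sup_Q\|B_Qf\|_{q,Q}=\sup_{r>0}\|B_rf\|_{q,[r]}. $$
\end{df}

The interaction between two scales will be measured as follows.

\begin{df} A countable family of balls $(R_i)_i$ is admissible for a ball $Q$ if the centers belong to $Q$, the radii are at most $r_Q$, and the balls $\frac15R_i$ are pairwise disjoint. For $f\in\F$ we set
$$ [f]_*:=\sup_{0<s\leq r}\|B_sA_rf\|_{q_1,[s]},\qquad [f]_q:=\sup\Big\|\sup_i\1_{R_i}|B_{R_i}A_Qf|\Big\|_{q,Q}, $$
where the outer supremum in $[f]_q$ runs over all balls $Q$ and all families admissible for $Q$.
\end{df}

An admissible family satisfies $\sum_i\mu(R_i)\lesssim\mu(Q)$. So $[f]_q\lesssim[f]_*$ for $q\leq q_1$.

\subsection{John-Nirenberg inequalities}

{\bf Assumptions.} The basic assumption is the off-diagonal estimate: there are $\gamma_j\geq0$ and $1\leq\Gamma<\infty$ such that, for all balls $Q$ and all $h\in\F$,
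\begin{equation}\label{O}
\|A_Qh\|_{q_1,Q}\leq\sum_{j\geq0}\gamma_j\|h\|_{q_0,2^jQ},\qquad\sum_{j\geq0}\gamma_j\leq\Gamma. \tag{O}
\end{equation}
By (\ref{eq:scales}), it implies
\begin{equation}\label{eq:unif}
\|A_rh\|_{q_1,[r]}\lesssim\|h\|_{q_0,[r]}.
\end{equation}
The extra assumption is
\begin{equation}\label{H}
[f]_*\lesssim\|f\|_{BMO_{q_0}}\qquad(f\in\F). \tag{H}
\end{equation}
The hypotheses of the main theorem of \cite{BZ} imply (\ref{O}) and (\ref{H}). Implicit constants may depend on $D,\delta,\Gamma$, on the exponents and on the parameters $m,M$ below. They never depend on the functions or on the balls.

\begin{thm}\label{thm:beyond}
Assume (\ref{O}) with $q_1<\infty$. There is $c_0>0$, depending only on $D$ and $\delta$, such that with
$$ \eps:=c_0\,(q_1-q_0)\,(4\Gamma)^{-q_1} $$
we have for all $f\in\F$
$$ \|f\|_{BMO_{q_1+\eps}}\lesssim\|f\|_{BMO_{q_0}}+[f]_*. $$
\end{thm}

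\begin{cor}
Assume (\ref{O}) and (\ref{H}) with $q_1<\infty$. Then the seminorms $BMO_q$, $q_0\leq q\leq q_1+\eps$, are equivalent. For every $f\in\F$, every ball $Q$ and every $\lambda>0$,
$$ \mu\left(\left\{x\in Q,\ |B_Qf(x)|>\lambda\|f\|_{BMO_{q_0}}\right\}\right)\lesssim\lambda^{-q_1-\eps}\mu(Q). $$
\end{cor}

The bound in \cite{BZ} is $\lambda^{-q_1}\mu(Q)$. The order $\Gamma^{-q_1}$ of the gain cannot be improved, even if $B_sA_r=0$ for $s\leq r$ (Subsection \ref{subsec:eps}).

\mb The next result identifies the exact substitute for (\ref{H}).

\begin{thm}\label{thm:crit}
Assume (\ref{O}), and let $q$ be finite with $q_0<q\leq q_1$. Then for all $f\in\F$
$$ \|f\|_{BMO_q}\simeq\|f\|_{BMO_{q_0}}+[f]_q. $$
\end{thm}

Some link between the scales is needed, even for $(q_0,q_1)=(1,\infty)$ (Subsection \ref{subsec:link}). In the applications the operators commute, and we now describe when this is enough.

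\begin{thm}\label{thm:free}
Let $q_1<\infty$. We have $\|f\|_{BMO_{q_1}}\lesssim\|f\|_{BMO_{q_0}}$ for all $f\in\F$ in each of the following two cases.
\begin{itemize}
\item[(a)] $B_r=(I-S_{r^m})^M$, where $m>0$, $M\geq1$ is an integer, and the linear maps $S_t:\F\to\F$ are such that $S_{t+\tau}=S_tS_\tau$ and $(S_{r^m})_{r>0}$ satisfies (\ref{O}).
\item[(b)] $q_0=1$, and the operators $A_r$ commute and satisfy (\ref{O}).
\end{itemize}
On the other hand:
\begin{itemize}
\item[(c)] On $X=[0,1)$ there is a commuting family which satisfies (\ref{O}) for all $1<q_0<q_1<\infty$, and whose seminorms $BMO_q$, $1<q<\infty$, are pairwise inequivalent on bounded functions.
\end{itemize}
\end{thm}

In (a), no continuity or analyticity in $t$ is required, and $M=1$ is allowed. In (b), the space $L^{q_1}$ is optimal (Subsection \ref{subsec:link}). We do not know whether case (a) always allows a gain beyond $q_1$; Section \ref{sec:appli} shows that it does for divergence form operators.

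\begin{cor}
Let $1\leq q_0<q_1\leq\infty$. Commutation and (\ref{O}) imply the equivalence of the seminorms $BMO_q$, for all finite $q\in[q_0,q_1]$, if and only if $q_0=1$ or $q_1=\infty$.
\end{cor}

\dem Only the case $q_1=\infty$ is left, and it is essentially known \cite{BM}. For $s\leq r$, commutation, (\ref{eq:unif}) and (\ref{eq:scales}) give $\|B_sA_rf\|_\infty=\|A_rB_sf\|_\infty\lesssim\|f\|_{BMO_{q_0}}$. So Theorem \ref{thm:crit} applies. \findem

\subsection{Proof of Theorems \ref{thm:beyond} and \ref{thm:crit}}

For any two balls $Q,R$ and $u:=B_Qf$, linearity gives
\begin{equation}\label{eq:id}
u=B_Rf+A_Ru-B_RA_Qf.
\end{equation}
We need two standard lemmas.

\begin{lem}\label{lem:stop}
There are $\beta_0,C_0\geq1$, depending only on $D$ and $\delta$, with the following property. Let $Q$ be a ball of radius $r$, let $1\leq p<\infty$, $\|u\|_{p,[r]}\leq1$ and $\beta\geq\beta_0$. Put
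$$ \rho(x):=\sup\{t>0,\ \|u\|_{p,Q(x,t)}>\beta\}\qquad(\sup\emptyset:=0). $$
Then $\|u\|_{p,[t]}\leq\beta_0$ for $t\geq r/10$, and there is a family $(R_i)$ admissible for $Q$, with $r_{R_i}\leq r/2$, such that:
\begin{itemize}
\item[(i)] $\|u\|_{p,\frac15R_i}>\beta$, and $\|u\|_{p,2^jR_i}\leq\beta$ for all $j\geq0$;
\item[(ii)] $\sum_i\mu(R_i)\leq C_0\beta^{-p}\mu(Q)$;
\item[(iii)] every $x\in Q$ with $\rho(x)>0$ belongs to some $R_i$ with $r_{R_i}>\rho(x)$;
\item[(iv)] $|u|\leq\beta$ almost everywhere on $Q\setminus\bigcup_iR_i$.
\end{itemize}
The radii $r_{R_i}$ can be taken in any prescribed dense subset of $(0,\infty)$.
\end{lem}

\dem The first claim follows from (\ref{eq:scales}), and it gives $\rho\leq r/10$. For $x\in Q$ with $\rho(x)>0$, choose $t_x\in(\rho(x)/2,\rho(x)]$ with $\|u\|_{p,Q(x,t_x)}>\beta$. These averages are left-continuous in the radius, so we can take $5t_x$ in the prescribed set. Vitali's lemma gives a disjoint subfamily $(P_i)$ such that every $Q(x,t_x)$ is contained in some $5P_i$ with $r_{P_i}\geq t_x/2$. Put $R_i:=5P_i$. Since $5t_x/2>\rho(x)$, we get (i) and (iii). Property (ii) follows from $\sum_i\mu(P_i)\leq\beta^{-p}\int_{2Q}|u|^p\,d\mu$. Finally $\rho=0$ on $Q\setminus\bigcup_iR_i$, and Lebesgue's theorem gives (iv). \findem

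\begin{lem}\label{lem:max}
Assume (\ref{O}), and let $q$ be finite with $q_0<q\leq q_1$. If $(R_i)$ is admissible for $Q$ and $z\in\F$, then
$$ \Big\|\sup_i\1_{R_i}|B_{R_i}z|\Big\|_{q,Q}\lesssim\|z\|_{q,[r_Q]}. $$
\end{lem}

\dem It suffices to prove this with $A_{R_i}$ in place of $B_{R_i}$. By (\ref{O}), $\|A_{R_i}z\|_{q,R_i}\leq\Gamma\inf_{R_i}\M_{q_0}z$. The balls $\frac15R_i$ are disjoint subsets of $2Q$, so
$$ \sum_i\int_{R_i}|A_{R_i}z|^q\,d\mu\lesssim\int_{2Q}(\M_{q_0}z)^q\,d\mu. $$
On $2Q$ we have $\M_{q_0}z\lesssim\M_{q_0}(\1_{4Q}z)+\|z\|_{q_0,[r_Q]}$ by (\ref{eq:scales}). We conclude with the maximal theorem. \findem

\demof{Theorem \ref{thm:crit}} We have $B_RA_Qf=B_Rf-B_R(B_Qf)$. So Lemma \ref{lem:max} and the bound $\sum_i\mu(R_i)\lesssim\mu(Q)$ give $[f]_q\lesssim\|f\|_{BMO_q}$. Also $\|f\|_{BMO_{q_0}}\leq\|f\|_{BMO_q}$.

For the converse we use truncation and absorption, as in Journ\'e's proof of the classical inequality \cite{J} (see also \cite{PR}). We may assume $\|f\|_{BMO_{q_0}}=1$. For $\kappa>0$ put
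$$ N_\kappa:=\sup_Q\big\|\min(|B_Qf|,\kappa)\big\|_{q,Q}\leq\kappa. $$
Fix $\beta\geq\beta_0$ with $C_0\beta^{-q_0}\leq2^{-q}$. Given $Q$, apply Lemma \ref{lem:stop} to $u=B_Qf$ with $p=q_0$. By (iv) and (\ref{eq:id}), almost everywhere on $Q$,
$$ \min(|u|,\kappa)\leq\beta+\sup_i\1_{R_i}\min(|B_{R_i}f|,\kappa)+\sup_i\1_{R_i}|A_{R_i}u|+\sup_i\1_{R_i}|B_{R_i}A_Qf|. $$
By (i) and (\ref{O}), $\|A_{R_i}u\|_{q,R_i}\leq\Gamma\beta$. By (ii), $\sum_i\mu(R_i)\leq2^{-q}\mu(Q)$. Taking the norm $\|\cdot\|_{q,Q}$ and then the supremum over $Q$, we get
$$ N_\kappa\leq\beta+\tfrac12N_\kappa+\tfrac12\Gamma\beta+[f]_q. $$
Hence $N_\kappa\leq3\Gamma\beta+2[f]_q$, and we let $\kappa\to\infty$. \findem

\demof{Theorem \ref{thm:beyond}} Write $p=q_0$ and $q=q_1$. The idea is that, once the exponent $q$ is reached, (\ref{eq:id}) becomes a reverse H\"older inequality. We then run Gehring's argument \cite{G}, keeping track of the tails and of the constants.

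By Theorem \ref{thm:crit}, $\|f\|_{BMO_q}\lesssim\|f\|_{BMO_p}+[f]_*$. So it suffices to prove $\|f\|_{BMO_{q+\eps}}\lesssim1$ when $\|f\|_{BMO_q}+[f]_*=1$. Fix $r>0$ and put $u:=B_rf$, so that $\|u\|_{q,[r]}\leq1$. By (\ref{eq:id}) and (\ref{O}), every ball $P$ with $r_P\leq r$ satisfies
\begin{equation}\label{eq:RH}
\|u\|_{q,P}\leq1+\Gamma\inf_P\M_pu.
\end{equation}

Let $Q$ have radius $r$ and let $\lambda\geq\lambda_0:=2\Gamma\beta_0$. Apply Lemma \ref{lem:stop} with the exponent $q$ and the level $\lambda$, and put $P_i:=\frac15R_i$. By (iv) and (i),
$$ \int_{Q\cap\{|u|>\lambda\}}|u|^q\,d\mu\leq\lambda^q\sum_i\mu(R_i)\leq5^\delta D\,\lambda^q\sum_i\mu(P_i). $$
By (i) and (\ref{eq:RH}), $\M_pu>\lambda/(2\Gamma)\geq\beta_0$ on each $P_i$. The $L^p$ averages of $u$ on balls of radius at least $r/10$ do not exceed $\beta_0$. Therefore $\M_p(\1_{4Q}u)>\lambda/(2\Gamma)$ on the disjoint balls $P_i$. We split $u$ at the height $\lambda/(4\Gamma)$ and use the weak type $(1,1)$ of the maximal operator. This gives
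$$ \int_{Q\cap\{|u|>\lambda\}}|u|^q\,d\mu\leq C_1(4\Gamma)^p\lambda^{q-p}\int_{4Q\cap\{4\Gamma|u|>\lambda\}}|u|^p\,d\mu, $$
where $C_1$ depends only on $D$ and $\delta$.

Let $\kappa>\lambda_0$ and $u_\kappa:=\min(|u|,\kappa)$. Multiply by $\eps\lambda^{\eps-1}$ and integrate over $\lambda_0<\lambda<\kappa$. Since $\min(4\Gamma|u|,\kappa)\leq4\Gamma u_\kappa$, we obtain
$$ \int_Q|u|^q(u_\kappa^\eps-\lambda_0^\eps)\,d\mu\leq C_1\frac{\eps(4\Gamma)^{q+\eps}}{q-p}\int_{4Q}|u|^qu_\kappa^\eps\,d\mu. $$
The quantity $Y_\kappa:=\||u|^qu_\kappa^\eps\|_{1,[r]}$ is at most $\kappa^\eps$. Dividing by $\mu(Q)$ and using (\ref{eq:scales}), we get
$$ Y_\kappa\leq\lambda_0^\eps+C_2\frac{\eps(4\Gamma)^{q+\eps}}{q-p}\,Y_\kappa=\lambda_0^\eps+C_2c_0(4\Gamma)^\eps\,Y_\kappa, $$
with $C_2\geq1$ depending only on $D$ and $\delta$. Take $c_0:=1/(2eC_2)$. Then $\eps\log(4\Gamma)\leq q\log(4\Gamma)(4\Gamma)^{-q}\leq1$, so the last coefficient is at most $1/2$. Thus $Y_\kappa\leq2\lambda_0^\eps$, and we let $\kappa\to\infty$. \findem

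\subsection{Proof of Theorem \ref{thm:free}, parts (a) and (b)}

In this subsection $q:=q_1<\infty$ and $\|f\|_{BMO_{q_0}}=1$. Both parts rely on the following consequence of Theorem \ref{thm:crit}.

\begin{lem}\label{lem:dom}
Assume (\ref{O}) and let $m,K>0$. Suppose that for every $r>0$ and every finite set $\Sigma\subset\{s\in(0,r],\ (s/r)^m\in\mathbb Q\}$ there is $z\in\F$ with
$$ \|z\|_{q,[r]}\leq K\qquad\text{and}\qquad\Big\|\max_{s\in\Sigma}|B_s(A_rf-z)|\Big\|_{q,[r]}\leq K. $$
Then $\|f\|_{BMO_q}\lesssim1+K$.
\end{lem}

\dem The upper bound in Theorem \ref{thm:crit} only uses the families given by Lemma \ref{lem:stop}. So in $[f]_q$ we may restrict ourselves to families for which all $(r_{R_i}/r_Q)^m$ are rational. By monotone convergence we may also take them finite. Let $\Sigma$ be the set of radii of such a family and $r=r_Q$. Then
$$ \sup_i\1_{R_i}|B_{R_i}A_rf|\leq\sup_i\1_{R_i}|B_{R_i}z|+\max_{s\in\Sigma}|B_s(A_rf-z)|, $$
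and we apply Lemma \ref{lem:max}. \findem

\demof{part (a)} We use a discrete form of the Steklov means of approximation theory \cite{BB}. Put $c_l:=(-1)^{l+1}\binom Ml$ and
$$ \Delta_\tau:=(I-S_\tau)^M=I-\sum_{l=1}^Mc_lS_{l\tau}. $$
Then $A_r=\sum_lc_lS_{lr^m}$ satisfies (\ref{O}), with other coefficients, by doubling. Fix $r$ and $\Sigma$ as in Lemma \ref{lem:dom}, and let $t:=r^m$. By (\ref{eq:scales}) and (\ref{eq:unif}),
\begin{equation}\label{eq:sg}
\|\Delta_\tau f\|_{q_0,[r]}\lesssim1,\qquad\|S_\tau h\|_{q,[r]}\lesssim\|h\|_{q_0,[r]}\qquad(t\leq\tau\leq2M^2t).
\end{equation}
Choose an integer $N\geq1$ such that $Ns^m/(lt)$ is an integer for all $s\in\Sigma$ and $1\leq l\leq M$. Define
$$ V_l:=\frac1N\sum_{i=N}^{2N-1}S_{ilt/N},\qquad\widetilde A:=\sum_{l=1}^Mc_lV_l^M,\qquad z:=A_r(f-\widetilde Af). $$
For ${\bf i}\in\{N,\dots,2N-1\}^M$, let $\tau({\bf i}):=(i_1+\dots+i_M)t/N\in[Mt,2Mt]$. Then $f-\widetilde Af=N^{-M}\sum_{\bf i}\Delta_{\tau({\bf i})}f$. So $\|z\|_{q,[r]}\lesssim1$ by (\ref{eq:sg}) and (\ref{eq:unif}).

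Let $s\in\Sigma$ and $1\leq l\leq M$. Put $T:=S_{lt/N}$ and $k:=Ns^m/(lt)\leq N$. Then
$$ (I-S_{s^m})V_l=\frac1N(I-T^k)\sum_{i=N}^{2N-1}T^i=\frac1N\sum_{i=N}^{N+k-1}T^i\,(I-S_{lt}). $$
We raise this identity to the power $M$. Since $B_s(A_rf-z)=A_rB_s\widetilde Af$, it follows that
$$ |B_s(A_rf-z)|\leq\sum_{l=1}^M|c_l|\,N^{-M}\sum_{\bf i}\big|A_rS_{l\tau({\bf i})}\Delta_{lt}f\big|. $$
The right-hand side does not depend on $s$. By (\ref{eq:sg}) and (\ref{eq:unif}), its norm $\|\cdot\|_{q,[r]}$ is bounded independently of $N$. Lemma \ref{lem:dom} concludes. \findem

We turn to part (b). So from now on $q_0=1$, and the operators commute and satisfy (\ref{O}). We first show that the oscillations at all smaller scales are dominated by one integrable function, up to errors bounded in $L^q$.

\begin{lem}\label{lem:dec}
There is a constant $K$ with the following property. For every finite set $\Sigma\subset(0,\infty)$ and every ball $Q$, there are nonnegative functions $U_Q$ and $w_{Q,s}$, for $s\in\Sigma\cap(0,r_Q]$, such that
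$$ |B_sf|\leq U_Q+w_{Q,s}\ \text{ a.e. on }Q,\qquad\|U_Q\|_{1,Q}\leq2,\qquad\|w_{Q,s}\|_{q,Q}\leq K. $$
\end{lem}

\dem We prove the claim for the balls with $r_Q<2^k\min\Sigma$, by induction on $k$. For $k=0$ we take $U_Q=0$. For the inductive step, fix $\beta\geq\beta_0$ with $C_0/\beta\leq2^{-q}$ and apply Lemma \ref{lem:stop} to $u:=B_Qf$ with $p=1$. The induction hypothesis applies to every $R_i$. For $s\in\Sigma\cap(0,r_Q]$, let
$$ G_s:=Q\setminus\bigcup_{r_{R_i}\geq s}R_i. $$
If $x\in G_s$, then $\rho(x)<s$ by (iii), so $\|A_su\|_{q,Q(x,s)}\leq\Gamma\beta$ by (\ref{O}). Thus (\ref{eq:cover}) gives $\|\1_{G_s}A_su\|_{q,Q}\lesssim1$. Also $\|A_QB_sf\|_{q,Q}\lesssim1$ by (\ref{eq:unif}) and (\ref{eq:scales}). By commutation, (\ref{eq:id}) reads $B_sf=u-A_su+A_QB_sf$. Hence the pointwise bound holds with
\begin{align*}
U_Q&:=|u|+\sup_i\1_{R_i}U_{R_i},\\
w_{Q,s}&:=\1_{G_s}|A_su|+|A_QB_sf|+\sup_{r_{R_i}\geq s}\1_{R_i}w_{R_i,s}.
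\end{align*}
Since $\sum_i\mu(R_i)\leq2^{-q}\mu(Q)$, we have $\|U_Q\|_{1,Q}\leq1+2^{1-q}\leq2$ and $\|w_{Q,s}\|_{q,Q}\leq C+K/2$, where $C$ does not depend on $K$ or $\Sigma$. We take $K:=2C$. \findem

Next we show that a long enough product of operators from $L^1$ to $L^q$ turns such a family into a family dominated in $L^q$. Recall that for an operator $V$ between Banach spaces and $1\leq p<\infty$, the $p$-summing norm $\pi_p(V)$ is the best constant in
$$ \Big(\sum_i\|Vx_i\|^p\Big)^{1/p}\leq\pi_p(V)\sup_{\|x^*\|\leq1}\Big(\sum_i|\langle x^*,x_i\rangle|^p\Big)^{1/p}. $$
We use two facts from \cite[Chapter 2]{DJT}.
\begin{itemize}
\item If $\nu$ is a probability measure and $V$ is a contraction into $L^\infty(\nu)$, then $\pi_p(V)\leq1$ when $V$ is viewed as an operator into $L^p(\nu)$.
\item Pietsch's composition theorem: $\pi_p(V_1V_2)\leq\pi_{p_1}(V_1)\pi_{p_2}(V_2)$ if $\frac1p=\min(1,\frac1{p_1}+\frac1{p_2})$.
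\end{itemize}

\begin{lem}\label{lem:pietsch}
Let $\ell\geq q'$ be an integer and let $\nu_0,\dots,\nu_\ell$ be probability measures. Let $T_k:L^1(\nu_k)\to L^q(\nu_{k-1})$ be contractions and $T:=T_1\cdots T_\ell$. If $(g_s)$ is a finite family with $|g_s|\leq U+w_s$, where $U,w_s\geq0$, then
$$ \big\|\max_s|Tg_s|\big\|_{L^q(\nu_0)}\leq\|U\|_{L^1(\nu_\ell)}+\max_s\|w_s\|_{L^q(\nu_\ell)}. $$
\end{lem}

\dem Splitting each $g_s$ in two, we may treat separately the cases $|g_s|\leq U$ and $|g_s|\leq w_s$.

In the first case, suppose that $g_s=\sum_ka_{s,k}\1_{F_k}$ with finitely many disjoint sets $F_k$. Then $\max_s|Tg_s|\leq\sum_k\max_s|a_{s,k}|\,|T\1_{F_k}|$, and the $L^q$ norm of this sum is at most $\|\max_s|g_s|\|_{L^1}$. The general case follows by density.

In the second case, each $T_k^*$ is a contraction from $L^{q'}(\nu_{k-1})$ to $L^\infty(\nu_k)$. So $\pi_{q'}(T_k^*)\leq1$ as an operator into $L^{q'}(\nu_k)$. Since $\ell\geq q'$, the composition theorem gives $\pi_1(T^*)\leq1$ for $T^*:L^{q'}(\nu_0)\to L^{q'}(\nu_\ell)$. Choose functions $h_s$ with $\|\sum_s|h_s|\|_{L^{q'}}\leq1$ and $\|\max_s|Tg_s|\|_{L^q}=\sum_s\int h_s\,Tg_s\,d\nu_0$. Then
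$$ \big\|\max_s|Tg_s|\big\|_{L^q}\leq\max_s\|g_s\|_{L^q}\sum_s\|T^*h_s\|_{L^{q'}}\leq\max_s\|w_s\|_{L^q}, $$
because $\sum_s|\int h_s\phi\,d\nu_0|\leq1$ whenever $\|\phi\|_{L^q}\leq1$. \findem

\demof{part (b)} Fix $r$, a finite set $\Sigma\subset(0,r]$ and $\ell:=\lceil q'\rceil$. Put
$$ z:=A_rf-A_r^\ell f=\sum_{k=1}^{\ell-1}A_r^kB_rf. $$
Then $\|z\|_{q,[r]}\lesssim1$ by (\ref{eq:unif}), and $B_s(A_rf-z)=A_r^\ell B_sf$. By Lemma \ref{lem:dom}, it remains to prove
\begin{equation}\label{eq:goal}
\Big\|\max_{s\in\Sigma}|A_r^\ell B_sf|\Big\|_{q,[r]}\lesssim1.
\end{equation}

Take a maximal $r$-separated set $(x_a)$ in $X$, put $Q_a:=Q(x_a,r)$, and choose a Borel partition $(E_a)$ of $X$ with $\frac12Q_a\subset E_a\subset Q_a$. Let $\nu_a$ be the normalized restriction of $\mu$ to $E_a$, and let $T_{ab}h:=\1_{E_a}A_r(\1_{E_b}h)$. By (\ref{O}), the norm $c_{ab}$ of $T_{ab}:L^1(\nu_b)\to L^q(\nu_a)$ satisfies
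$$ c_{ab}\lesssim\sum_{j:\ E_b\cap2^jQ_a\neq\emptyset}\gamma_j\frac{\mu(E_b)}{\mu(2^jQ_a)}. $$
The sets $E_b$ which meet $2^jQ_a$ are disjoint subsets of $2^{j+2}Q_a$. Hence $\sum_bc_{ab}\lesssim1$, uniformly in $a$.

If $h\in\F$ and $\|h\|_{1,[r]}<\infty$, then $\1_{E_a}A_rh=\sum_bT_{ab}h$ in $L^q(\nu_a)$. To see this, apply (\ref{O}) to $h$ minus a finite partial sum of $\sum_b\1_{E_b}h$, and use dominated convergence in $j$. By (\ref{eq:unif}) we can iterate:
$$ \1_{E_{a_0}}A_r^\ell B_sf=\sum_{a_1,\dots,a_\ell}T_{a_0a_1}\cdots T_{a_{\ell-1}a_\ell}B_sf. $$
We apply Lemma \ref{lem:pietsch} to each product, with the functions given by Lemma \ref{lem:dec} on $Q_{a_\ell}$. This yields
$$ \Big\|\max_{s\in\Sigma}|A_r^\ell B_sf|\Big\|_{L^q(\nu_{a_0})}\lesssim\sum_{a_1,\dots,a_\ell}c_{a_0a_1}\cdots c_{a_{\ell-1}a_\ell}\lesssim1. $$
A ball of radius $r$ is covered by boundedly many sets $E_a$ of comparable measure, so (\ref{eq:goal}) follows. \findem

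\section{Optimality of the results in some model cases} \label{sec:check}

In this section $X=[0,1)$ with Lebesgue measure and $\F=L^{q_0}$. For $g\geq0$, let $\D_g$ be the partition of $X$ into intervals of length $4^{-g}$, and let $E_g$ be the corresponding conditional expectation. Suppose that $T_g$ acts separately on each $I\in\D_g$, with
\begin{equation}\label{eq:loc}
\|T_gh\|_{q_1,I}\leq K\|h\|_{q_0,I}.
\end{equation}
We put $A_r:=T_g$, where $g\geq0$ is the least integer with $4^{-g}\leq r$. A ball $Q$ of radius $r$ meets boundedly many $I\in\D_g$. These intervals lie in $2Q$ and have measure comparable to that of $Q$. Hence (\ref{O}) holds with $\sum_j\gamma_j\leq CK$ for an absolute constant $C$, and
$$ \|f\|_{BMO_q}\simeq\sup_{g\geq0}\ \sup_{I\in\D_g}\|f-T_gf\|_{q,I}. $$

\subsection{The size of the gain}\label{subsec:eps}

Let $q_1<\infty$, $0<\eta\leq1$ and $W(x):=x^{-1/(q_1+\eta)}$. Define
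$$ T_gh:=W\,\frac{E_gh}{E_gW}. $$
For $g\leq g'$ we have $T_{g'}T_g=T_gT_{g'}=T_g$, so $[f]_*=0$ for every $f$. If $0\notin I$, then $\sup_IW\leq2\inf_IW$. If $0\in I$, a direct computation gives $\|W\|_{q_1,I}\leq(1+q_1/\eta)^{1/q_1}\|W\|_{1,I}$. So (\ref{O}) holds with $\Gamma=C\eta^{-1/q_1}$, where $C$ depends only on $q_1$. The function $f=1$ belongs to $BMO_{q_1}$, but $B_1f=1-W/E_0W$ is not in $L^{q_1+\eta}$.

\mb {\bf Conclusion:} Theorem \ref{thm:beyond} fails with $\eps=C^{q_1}\Gamma^{-q_1}$.

\subsection{Two elementary families}\label{subsec:link}

Let $W\in L^{q_1}$ be arbitrary. Put $T_0h:=W\int_Xh$, and $T_g:=0$ for $g\geq1$. These operators commute and satisfy (\ref{eq:loc}) with $q_0=1$. The function $f=1$ belongs to $BMO_1$, and $B_1f=1-W$. Note also that (\ref{H}) fails if $W$ is unbounded.

\mb Now fix $q_0\geq1$ and let $f:=k+1$ on $[4^{-k-1},4^{-k})$ for $k\geq0$. If $I\in\D_g$ does not contain $0$, then $f$ is equal to a constant $f_I\geq1$ on $I$, and we choose $F_I\subset I$ with $|F_I|=f_I^{-q_0}|I|$. If $0\in I$, we put $F_I:=\emptyset$. Define $T_gh:=\1_{I\setminus F_I}E_gh$ on $I$. These operators satisfy (\ref{eq:loc}) for the pair $(1,\infty)$. On the intervals containing $0$, the $L^{q_0}$ averages of $f-E_gf$ do not depend on $g$. On the others, $\|f-T_gf\|_{q,I}=f_I^{1-q_0/q}$. So $f\in BMO_{q_0}$, but $f\notin BMO_q$ for $q>q_0$.

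\mb {\bf Conclusion:} In Theorem \ref{thm:free} (b), the space $L^{q_1}$ cannot be replaced by a smaller one, and commutation cannot be removed.

\subsection{A commuting family without self-improvement}

We prove Theorem \ref{thm:free} (c). We view the digits $d_1,d_2,\dots$ of $x$ in base $4$ as independent random variables. Let $(n_k)_{k\geq1}$ be the nondecreasing sequence in which each integer $n\geq1$ appears $4^n$ times. Put $N_0:=0$ and $N_k:=N_{k-1}+n_k+1$. The set
$$ F_k:=\{d_i=0\text{ for all }N_{k-1}<i<N_k\} $$
has measure $4^{-n_k}$. Let $\psi_k$ and $\sigma_k$ be two independent symmetric signs which are functions of the digit $d_{N_k}$. Set
$$ \phi_k:=n_k\sigma_k\1_{F_k},\qquad\chi_k:=\psi_k+\phi_k. $$
The $\chi_k$ are independent and symmetric. They are uniformly bounded in $L^q$ for each $q<\infty$, and $\int\psi_k\chi_l=\delta_{kl}$. With $K_g:=\{k,\ N_{k-1}\geq g\}$, we define
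$$ T_gh:=E_gh+\sum_{k\in K_g}\chi_k\,E_g(\psi_kh). $$

\mb {\bf First step: the estimate (\ref{eq:loc}).} Let $1<q_0<q_1<\infty$. We may assume $q_1\geq2$. On $I\in\D_g$, let $a_k$ be the value of $E_g(\psi_kh)$ for $k\in K_g$. Khintchine's inequality in $L^{q_0'}$ and duality give $\|(a_k)\|_{\ell^2}\lesssim\|h\|_{q_0,I}$. By symmetry, Khintchine's inequality and Minkowski's inequality,
$$ \Big\|\sum_{k\in K_g}a_k\chi_k\Big\|_{q_1,I}\lesssim\Big\|\Big(\sum_{k\in K_g}|a_k\chi_k|^2\Big)^{1/2}\Big\|_{q_1,I}\leq\|(a_k)\|_{\ell^2}\sup_k\|\chi_k\|_{L^{q_1}}. $$
So the series defining $T_gh$ converges in $L^{q_1}$, and (\ref{eq:loc}) holds.

\mb {\bf Second step: commutation.} We say that $g'$ cuts $k$ if $N_{k-1}<g'<N_k$. In that case the digit $d_{N_k}$ is independent of $\D_{g'}$ and of all $\psi_l,\chi_l$ with $l\in K_{g'}$. Hence
$$ T_{g'}\chi_k=0,\qquad E_{g'}(\psi_kT_{g'}h)=0. $$
If $g'$ does not cut $k$, then either $k\in K_{g'}$, or $\psi_k$ and $\chi_k$ are $\D_{g'}$-measurable. In both cases
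$$ T_{g'}\chi_k=\chi_k,\qquad E_{g'}(\psi_kT_{g'}h)=E_{g'}(\psi_kh). $$
Moreover $T_{g'}E_{g'}=E_{g'}T_{g'}=E_{g'}$, and $T_{g'}$ commutes with multiplication by $\D_{g'}$-measurable functions. So for $g\leq g'$,
$$ T_gT_{g'}h=E_gh+\sum_{\substack{k\in K_g\\ g'\text{ does not cut }k}}\chi_k\,E_g(\psi_kh)=T_{g'}T_gh. $$

\mb {\bf Third step: the test functions.} From the definition of $T_g$,
$$ \psi_k-T_g\psi_k=\begin{cases}-\phi_k&\text{if }k\in K_g,\\ \psi_k&\text{if $g$ cuts }k,\\ 0&\text{if }N_k\leq g.\end{cases} $$
Fix $1<p<\infty$, and let $n$ be so large that $\nu:=\lfloor4^nn^{-p}\rfloor\geq1$. Choose a set $\Lambda$ of $\nu$ indices $k$ with $n_k=n$, and put $f_n:=\sum_{k\in\Lambda}\psi_k$. A given $g$ cuts at most one index, so
$$ |f_n-T_gf_n|\leq1+nZ_g,\qquad Z_g:=\sum_{k\in\Lambda\cap K_g}\1_{F_k}. $$
On each $I\in\D_g$, the variable $Z_g$ is binomial with mean at most $n^{-p}\leq1$. So $Z_g\geq l$ with probability at most $n^{-p}/l!$ for $l\geq1$. It follows that $\|nZ_g\|_{p,I}\lesssim1$, and $\|f_n\|_{BMO_p}\lesssim1$.

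On the other hand, $|B_1f_n|=|\sum_{k\in\Lambda}\phi_k|=n$ on the set $\{Z_0=1\}$. This set has measure
$$ \nu\,4^{-n}(1-4^{-n})^{\nu-1}\geq\tfrac18\,n^{-p}. $$
Hence $\|f_n\|_{BMO_q}\gtrsim n^{1-p/q}\to\infty$ for every $q>p$. \findem

\noindent{\bf Conclusion:} If $1<q_0<q_1<\infty$, commutation and (\ref{O}) do not even improve the rate $\lambda^{-q_0}$ given by Chebyshev's inequality.

\section{Application to divergence form operators} \label{sec:appli}

Let $L=-\mathrm{div}({\bf A}\nabla)$ on $\R^n$, where ${\bf A}$ is a bounded measurable complex matrix with $\mathrm{Re}({\bf A}\xi\cdot\overline\xi)\geq c|\xi|^2$ for some $c>0$. Put $S_t:=e^{-tL}$. In this section the constants may depend on $L$. We use the following facts, for which we refer to \cite{A}.
\begin{itemize}
\item $(S_t)$ is an analytic semigroup of contractions on $L^2$.
\item For each integer $k\geq0$ there is $c>0$ such that, for all measurable sets $E,F$,
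\begin{equation}\label{eq:gaff}
\|\1_E(tL)^kS_t(\1_Fh)\|_2\lesssim e^{-c\,d(E,F)^2/t}\|h\|_2.
\end{equation}
\item There is $p>2$ such that
\begin{equation}\label{eq:hyper}
\|S_th\|_p\lesssim t^{-\frac n2(\frac12-\frac1p)}\|h\|_2.
\end{equation}
\item The set $\J(L)$ of exponents $q\in(1,\infty)$ such that $\sup_t\|S_t\|_{L^q\to L^q}<\infty$ is an interval, with endpoints $p_-(L)<2<p_+(L)$.
\end{itemize}
The endpoint $p_+(L)$ can be finite \cite{HMM}; see \cite{BE} for recent lower bounds. We take $\F=L^2$, $q_0=2$ and $B_r=(I-S_{r^2})^M$.

\begin{thm}\label{thm:ell}
Let $M\geq1$ and $2<q<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $q<p_+(L)$;
\item[(ii)] $q\in\J(L)$;
\item[(iii)] $\|f\|_{BMO_q}\lesssim\|f\|_{BMO_2}$ for all $f\in L^2$;
\item[(iv)] $\|f\|_{BMO_q}\lesssim\|f\|_\infty$ for all $f\in L^2\cap L^\infty$.
\end{itemize}
Consequently, $\J(L)=(p_-(L),p_+(L))$ is an open interval.
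\end{thm}

For $M>n/4$, the implication (i)$\Rightarrow$(iii) is due to Hofmann and Mayboroda \cite{HM}; see also \cite{BZ,BM}. We have not found the converse, or the openness of $\J(L)$, in the literature. Reverse H\"older inequalities have been used before to extrapolate $L^p$ bounds for $L$, for instance in \cite{EHRT}.

The main point is to obtain the off-diagonal estimate without any loss in the exponent.

\begin{lem}\label{lem:ell}
Let $M\geq1$ and $2<q<\infty$. Suppose that for all $r>0$ and $b\in L^2\cap L^\infty$
\begin{equation}\label{eq:bdd}
\|A_rb\|_{q,[r]}\lesssim\|b\|_\infty+r^{-n/2}\|b\|_2.
\end{equation}
Then $(S_{r^2})_{r>0}$ satisfies (\ref{O}) with $(q_0,q_1)=(2,q)$, and $q\in\J(L)$.
\end{lem}

\dem {\bf First step.} We prove that
\begin{equation}\label{eq:ondiag}
\|S_th\|_{q,[\sqrt t]}\lesssim t^{-n/4}\|h\|_2.
\end{equation}
Let $a(w):=1-(1-w)^M$, so that $A_{\sqrt{lt}}=a(S_t^l)$. If $w$ is a common zero of the polynomials $a(w^l)$, $l\geq1$, then $w$ has finitely many distinct powers. So $w$ is $0$ or a root of unity, and the second case is excluded because $a(1)=1$. Moreover $0$ is a simple zero of $a$. The greatest common divisor of these polynomials is therefore $w$, and there are polynomials $P_1,\dots,P_{l_0}$ with $w=\sum_la(w^l)P_l(w)$. Thus
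$$ S_{2t}h=\sum_{l=1}^{l_0}A_{\sqrt{lt}}\,h_l,\qquad h_l:=S_tP_l(S_t)h. $$

Assume $\|h\|_2=1$. For $K\geq1$, let $b_l:=h_l\1_{\{|h_l|\leq Kt^{-n/4}\}}$. Then $\|b_l\|_2\lesssim1$, and by (\ref{eq:hyper})
$$ \|h_l-b_l\|_2^2\leq(Kt^{-n/4})^{2-p}\|h_l\|_p^p\lesssim K^{2-p}. $$
Since $a(0)=0$, the operator $A_{\sqrt{lt}}$ is the product of $S_t$ and of a fixed polynomial in $S_t$. Put $v:=\sum_lA_{\sqrt{lt}}b_l$ and fix $K$ large enough, independently of $t$ and $h$. Using (\ref{eq:bdd}), (\ref{eq:scales}) and homogeneity, we get for every $h\in L^2$
$$ S_{2t}h=v+S_th',\qquad\|v\|_{q,[\sqrt t]}\lesssim t^{-n/4}\|h\|_2,\qquad\|h'\|_2\leq2^{-1-n/4}\|h\|_2. $$
We iterate this decomposition at the times $t_k:=2^{-k}t$. It gives $S_th=\sum_{k\geq1}v_k$ in $L^2$, with
$$ \|v_k\|_{q,[\sqrt t]}\lesssim\|v_k\|_{q,[\sqrt{t_k}]}\lesssim2^{-k(1+n/4)}t_k^{-n/4}\|h\|_2=2^{-k}t^{-n/4}\|h\|_2. $$
Summing over $k$ proves (\ref{eq:ondiag}).

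\mb {\bf Second step.} We add the decay by an iteration which goes back to Grigor'yan \cite{Gr}. Let $Q$ have radius $\sqrt t$, and let $h\in L^2$ be supported at distance at least $\Delta\geq\sqrt t$ from $Q$. Put $F_k:=\{x,\ d(x,Q)\geq(3/4)^k\Delta\}$, $h_0:=h$, and for $k\geq1$
$$ h_k:=\1_{F_k}S_{t_k}h_{k-1},\qquad e_k:=\1_{F_k^c}S_{t_k}h_{k-1}. $$
Then $S_{t_{k-1}}h_{k-1}=S_{t_k}h_k+S_{t_k}e_k$ and $\|h_k\|_2\leq\|h\|_2$. By (\ref{eq:gaff}), for some $c>0$,
$$ \|e_k\|_2+\|\1_QS_{t_k}h_k\|_2\lesssim e^{-c(9/8)^k\Delta^2/t}\|h\|_2. $$
So $S_th=\sum_{k\geq1}S_{t_k}e_k$ in $L^2(Q)$. By (\ref{eq:ondiag}) and (\ref{eq:scales}),
$$ \|S_th\|_{q,Q}\lesssim\sum_{k\geq1}t_k^{-n/4}e^{-c(9/8)^k\Delta^2/t}\|h\|_2\lesssim t^{-n/4}e^{-c\Delta^2/t}\|h\|_2. $$
A general $h\in L^2$ is the sum of its restrictions to $2Q$ and to the sets $2^jQ\setminus2^{j-1}Q$, $j\geq2$. We use (\ref{eq:ondiag}) for the first piece and the last estimate for the others. This gives (\ref{O}) with $\gamma_j\lesssim2^{jn/2}e^{-c'4^j}$.

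Finally, for $h\in L^2\cap L^q$, Fubini's theorem and (\ref{O}) give
$$ \|S_th\|_q^q=\int_{\R^n}\|S_th\|_{q,Q(x,\sqrt t)}^q\,dx\lesssim\int_{\R^n}(\M_2h)^q\,dx\lesssim\|h\|_q^q. $$
So $q\in\J(L)$. \findem

\demof{Theorem \ref{thm:ell}} The implication (i)$\Rightarrow$(ii) holds by definition. If (ii) holds, then
$$ \|A_rb\|_{q,[r]}\lesssim r^{-n/q}\|b\|_q\leq(r^{-n/2}\|b\|_2)^{2/q}\|b\|_\infty^{1-2/q}, $$
which implies (\ref{eq:bdd}). Lemma \ref{lem:ell} and Theorem \ref{thm:free} (a) then give (iii). By (\ref{eq:gaff}) we have $\|f\|_{BMO_2}\lesssim\|f\|_\infty$, so (iii) implies (iv).

Assume (iv). Then (\ref{eq:bdd}) holds, so $(S_{r^2})$ satisfies (\ref{O}) with $(q_0,q_1)=(2,q)$. This property does not involve $M$. We may therefore change $M$, and we now take $M\geq n/4$. Let $f\in L^2\cap L^\infty$ and $s\leq r$. With $c_l=(-1)^{l+1}\binom Ml$,
$$ B_sA_rf=\sum_{l=1}^Mc_l\int_{[0,s^2]^M}S_{r^2/2}\,L^MS_\theta f\,d\tau,\qquad\theta:=\tau_1+\dots+\tau_M+(l-\tfrac12)r^2. $$
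Here $\theta\simeq r^2$, so $\|L^MS_\theta f\|_{2,[r]}\lesssim r^{-2M}\|f\|_\infty$ by (\ref{eq:gaff}). Using (\ref{eq:unif}) for $S_{r^2/2}$ and (\ref{eq:scales}), we get
$$ \|B_sA_rf\|_{q,[s]}\lesssim(r/s)^{n/q}\|B_sA_rf\|_{q,[r]}\lesssim(s/r)^{2M-n/q}\|f\|_\infty\leq\|f\|_\infty. $$
Thus $[f]_*\lesssim\|f\|_\infty$. Theorem \ref{thm:beyond} gives $\eps>0$ such that $\|f\|_{BMO_{q+\eps}}\lesssim\|f\|_\infty$. So (\ref{eq:bdd}) holds with $q+\eps$ in place of $q$, and Lemma \ref{lem:ell} yields $q+\eps\in\J(L)$. This proves (i).

The equivalence of (i) and (ii) shows that $p_+(L)\notin\J(L)$. Applying this to $L^*$ and using duality, we also get $p_-(L)\notin\J(L)$. \findem

\begin{rem}
The semigroup satisfies (\ref{O}) on $\F=L^{q_0}$ whenever $p_-(L)<q_0<q_1<p_+(L)$, see \cite{A,HM}. So Theorem \ref{thm:free} (a) also gives the equivalence of the seminorms $BMO_{q_0}$ and $BMO_{q_1}$ in this whole range, for every $M\geq1$.
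\end{rem}

\end{document}
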